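# Optimal stopping under partial observation is intractable with two or three hidden states

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper determines how few hidden states make optimal stopping under partial observation intractable. We first show that the finite-horizon problem of Brandejsky, de Saporta and Dufour for piecewise-deterministic Markov processes is PSPACE-complete on a class of models with three post-jump locations. Three is minimal unless the counting hierarchy collapses. The classical Bayes sequential test, with i.i.d. observations and three possible laws, is PSPACE-hard as well. We then let the observer choose among finitely many sensors, and show that two hidden states suffice: the finite-horizon problem is PSPACE-complete, the discounted problem is undecidable, and some instance with rational data has no computable optimal strategy. In particular, partially observed Markov decision processes with two states are undecidable.

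60G40, 60J25, 62L10, 68Q17, 90C40, 03D35

## 1 Introduction

The purpose of this paper is to find out whether a partially observed optimal stopping problem can be solved exactly, or to high precision, when the hidden signal takes very few values.

Our starting point is the work of Brandejsky, de Saporta and Dufour [6] on piecewise-deterministic Markov processes (PDMPs). Their process restarts after each jump from one of $q$ locations. The jump times are observed, and the locations are measured with noise. They reduce the problem to a dynamic programming equation for the filter and, following [19], approximate this equation by quantization.

The need for approximation is usually attributed to the dimension of the filter. Yet $q$ is often small, and it equals three in the example of [6]. The same issue goes back to the beginnings of sequential analysis. For two simple hypotheses the Bayes test is described by two thresholds [1, 22]. For three hypotheses no comparable solution has been found, and asymptotically optimal procedures are used instead [3].

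We prove two results.

* **Three hidden states, no control (Theorem 3.1).** In the problem of [6] with $q=3$ and rational data, deciding whether it is optimal to stop at once is PSPACE-complete. For the Bayes test with three possible laws, this question is PSPACE-hard. Under standard complexity assumptions, the stopping region has no short description that can be evaluated efficiently, and the number three cannot be lowered.
* **Two hidden states, several sensors (Theorem 4.1).** Suppose that the observer also chooses how to observe, as in Chernoff's sequential design of experiments [8]. This is a very weak form of the control considered for PDMPs in [2, 9]. Then one hidden bit that never changes makes the finite-horizon problem PSPACE-complete and the discounted problem undecidable.

The closest earlier results concern partially observed Markov decision processes (POMDPs). Papadimitriou and Tsitsiklis [18] proved PSPACE-completeness for finite horizons, with an unbounded number of states and actions that steer the state. Madani, Hanks and Condon [15] derived undecidability for infinite horizons from the emptiness problem for probabilistic automata. That problem is undecidable with 46 states [5], with 25 states [12], and with 7 states [20]. Without control, the total variation distance gives the value of a single terminal decision. It is #P-hard to compute for product laws [4], and its threshold problem is undecidable for hidden Markov models of unbounded size [13]. To our knowledge, neither PSPACE-hardness with a bounded number of states nor undecidability with two states was known.

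These reductions do not apply here, for two reasons.

Firstly, a signal with two or three values cannot store a computation. We store it in the digits, or in the prime factors, of a likelihood ratio. The value function is convex in the filter, so it cannot read such data directly. We use strict convexity to obtain an equality test. In Section 3 the filter is kept on a conic, from which a linear reward cuts a short arc. In Section 4 the value function lies below a parabola and touches it on an undecidable set.

Secondly, likelihood ratios commute, so the filter forgets the order of the observations. The order of the computation has to be enforced by optimality itself.

We borrow several standard devices: digit encodings from knapsack reductions, double-rail logic from [11], prime encodings of counters from [10, 16], and the replacement of zero tests by branching from [14]. The game in Section 4 is related to the vector addition games of [17].

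Our lower bounds concern exact or exponentially accurate solutions. They are compatible with the schemes of [6, 19], and with the simulation method of Chen and Goldberg [7], which takes polynomial time at fixed accuracy.

Section 2 defines the problems. Section 3 treats three hidden states, and Section 4 treats two hidden states with several sensors. Two elementary constructions are given in the Appendices.

## 2 Definition and notation

Data are rational numbers written in binary, and horizons are written in unary. Measures on the hidden states are row vectors and rewards are column vectors. We write $a_+=\max(a,0)$ and denote basis vectors by $\mathbf 1_j$. We use the PSPACE-completeness of the truth problem for quantified Boolean formulas in prenex conjunctive normal form [21].

### 2.1 Partially observed optimal stopping problem

In [6], a PDMP $(X_t)$ on an open set $E$ follows a flow. It jumps at a bounded rate, or on reaching the boundary, and its post-jump locations $Z_n$ lie in $\{x_1,\dots,x_q\}$. The observer sees the jump times $T_n$ and the marks $\varphi(Z_n)+W_n$, where $(W_n)$ is an i.i.d. noise. The reward $g$ is bounded and Lipschitz along the flow. When $Z_0$ has law $\pi$, the value is
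$$v_N(\pi)=\sup_{\sigma\le T_N}\mathbf E[g(X_\sigma)],$$
where $\sigma$ ranges over the stopping times of the observed filtration. Our index counts the remaining jumps. To speak of complexity, we need a subclass with finite descriptions.

**Definition 2.1.** A *finite model* with $q\ge2$ states consists of two rational vectors $g^0,g^1$ and nonnegative rational $q\times q$ matrices $A_0,\dots,A_k$, such that $\sum_yA_y$ is stochastic and no row of $A_0$ vanishes.

The entry $A_y(i,j)$ is the probability of moving from $i$ to $j$ while the letter $y$ is observed. The next lemma is proved in Appendix A.

**Lemma 2.2.** *Every finite model is realized by a one-dimensional PDMP that satisfies the assumptions of [6], has $q$ post-jump locations, and has value functions*
$$v_0(\pi)=\pi g^0,\qquad v_{n+1}(\pi)=\max\Big\{\pi g^0,\ \pi g^1,\ \sum_yv_n(\pi A_y)\Big\}.\tag{1}$$
*The reward for stopping at time $0$ is $\pi g^0$.*

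Here and below, functions of $\pi$ are extended to all nonnegative vectors by positive homogeneity.

**Definition 2.3.** STOP($q$) is the following problem. Given a finite model with $q$ states, a prior $\pi$ and a horizon $N$, decide whether $v_N(\pi)>\pi g^0$.

### 2.2 Sequential test

Let $\Theta\in\{1,2,3\}$ have law $\pi$. Given $\Theta=i$, the observations are i.i.d. with a known law $p_i$ on a finite set. Each observation costs $1$. On stopping, the statistician accepts or rejects the hypothesis $\Theta=1$, and pays $\ell_\Theta>0$ if this decision is wrong. The sample size is not bounded.

**Definition 2.4.** TEST is the following problem. Given $\pi$, $(p_i)$ and $(\ell_i)$, decide whether the Bayes risk is strictly smaller than the risk of the best decision without observations.

### 2.3 Optimal stopping with several sensors

Fix a rational discount factor $\beta\in\,]0,1[$. A *sensor model* consists of a hidden bit $\Theta$ and finitely many sensors. Sensor $a$ returns an outcome $y$ from a finite set, with probability $p_a(y)>0$ if $\Theta=0$ and $p_a(y)L_a(y)>0$ if $\Theta=1$. Readings are conditionally independent given $\Theta$.

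A strategy maps each finite history either to a sensor or to the decision to stop. Stopping after $\tau$ readings earns $\beta^\tau(2\Theta-1)$, and never stopping earns $0$.

Let $x=\mathbf P(\Theta=1)/\mathbf P(\Theta=0)$. Each outcome multiplies these odds by $L_a(y)$. If $x_n$ denotes the odds after $n$ readings, a strategy earns
$$(1+x)^{-1}\,\mathbf E\big[\beta^\tau(x_\tau-1)\mathbb 1_{\{\tau<\infty\}}\mid\Theta=0\big].$$
Write the optimal reward as $w(x)/(1+x)$, or as $w_N(x)/(1+x)$ if stopping is allowed only up to time $N$. Then $w_0(x)=(x-1)_+$ and
$$w_{n+1}(x)=\max\Big\{x-1,\ \beta\max_a\sum_yp_a(y)\,w_n\big(xL_a(y)\big)\Big\}.\tag{2}$$
A positive reward is earned only when $\Theta=1$, so
$$0\le w(x)\le x,\qquad 0\le w(x)-w_N(x)\le\beta^Nx.\tag{3}$$
Hence $w$ is a fixed point of (2).

**Remark 2.5.** A sensor model is a discounted POMDP with exactly two states. No terminal state is needed: let the action "stop" pay $2\Theta-1$ and send the state to $0$, where the value is zero.

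## 3 Optimal stopping with three hidden states

The objective of this section is the following result.

**Theorem 3.1.** *STOP(3) is PSPACE-complete, and TEST is PSPACE-hard.*

The proof has three steps. We evaluate a quantified formula using only sums, shifts and the map $u\mapsto(u-1)_+$. We turn this evaluation into the optimal stopping of a random walk on the integers. Finally, we represent the walk by a filter on three states.

Throughout, $\psi(b)$ is a prenex quantified Boolean formula in $n$ variables, numbered so that the free variables come first and the others follow in the order of their quantifiers. An assignment $b$ of the free variables is padded with zeros to a vector of $\mathbb Z^n$. Free variables are needed only for Corollary 3.6.

### 3.1 Threshold networks

**Definition 3.2.** A *network* is a finite directed acyclic multigraph with one source, called the root, and one sink. Each edge $e$ carries a shift $a_e\in\{-1,0,1\}^n$. Each vertex $u$ computes a function on $\mathbb Z^n$:
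$$f_{\rm sink}=\mathbb 1_{\{0\}},\qquad f_u(x)=\Big(\sum_{e:u\to u'}f_{u'}(x+a_e)-1\Big)_+.$$

**Lemma 3.3.** *From $\psi$ one can construct in polynomial time a network in which all paths from the root to the sink have the same length $D$, and such that, for every assignment $b$,*
$$\sum_{e:{\rm root}\to u}f_u(b+a_e)=2\psi(b).$$

**Proof.** Let $f,f'$ be $\{0,1\}$-valued functions that have already been computed, possibly shifted. One new vertex computes $ff'=(f+f'-1)_+$. If their supports are disjoint, one new vertex with double edges computes $f+f'=(2f+2f'-1)_+$. Similarly, $f=(2f-1)_+$ can be copied.

Say that $(f,\bar f)$ *represents* a Boolean function $\chi$ of $j$ variables if $f$ and $\bar f$ are $\{0,1\}$-valued on $\mathbb Z^n$, have disjoint supports, and equal $\chi$ and $1-\chi$ on $\{0,1\}^j\times\{0\}^{n-j}$.

The indicator of a face $I_1\times\dots\times I_n$ of $\{0,1\}^n$ is obtained from $\mathbb 1_{\{0\}}$ by the $n$ successive disjoint sums $f\mapsto\sum_{i\in I_j}f(\cdot-i\mathbf 1_j)$. Thus every variable, viewed as a function of $n$ variables, is represented. Negation exchanges $f$ and $\bar f$. The conjunction of $(f,\bar f)$ and $(f',\bar f')$ is represented by
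$$(ff',\ \bar f+f\bar f').$$
Universal quantification of the last variable $j$ is the conjunction of $(f,\bar f)$ with $(f,\bar f)(\cdot+\mathbf 1_j)$. Existential quantification follows by negation. Each of these operations uses at most three new vertices.

Let $(f,\bar f)$ represent $\psi$. Join a new root to the vertex computing $f$ by two edges with zero shift, and delete the vertices that cannot be reached from this root. Inserting copies along edges makes the path lengths equal. ∎

### 3.2 Optimal stopping of a random walk

Let $K$ be the number of edges of this network, and set $B=10K^{D+1}$. The *layer* $t(e)\in\{0,\dots,D-1\}$ of an edge is the distance from the root to its initial vertex. The walk will draw each edge with probability $1/B$ at every step, and be killed with the remaining probability.

Let $m$ be $n$ plus the number of vertices. For an edge $e:u\to u'$, define the vectors of $\mathbb Z^m$
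$$\zeta_e=(a_e,\ \mathbf 1_{u'}-\mathbf 1_u),\qquad \zeta^*=(0,\ \mathbf 1_{\rm sink}-\mathbf 1_{\rm root}).$$
Set $\langle\zeta\rangle=\sum_j\zeta^j(D+2)^{j-1}$, $H=(D+2)^m$ and $M=20H$. If the entries of $\zeta$ are at most $D+1$ in absolute value, then $|\langle\zeta\rangle|\le H-1$, and $\langle\zeta\rangle=0$ only if $\zeta=0$.

The steps of the walk and its target are the positive integers
$$s_e=M\big(B^{t(e)+1}-B^{t(e)}\big)+\langle\zeta_e\rangle,\qquad s^*=MB^D+\langle\zeta^*\rangle.$$
For any word $\omega=e_1\dots e_k$ of edges, put
$$\theta(\omega)=1+\sum_i\big(B^{t(e_i)+1}-B^{t(e_i)}\big),\qquad\zeta(\omega)=(b,0)+\sum_i\zeta_{e_i}.$$
The position of the walk after $\omega$ is
$$s(\omega)=M\theta(\omega)+\langle\zeta(\omega)\rangle=s(\emptyset)+\sum_is_{e_i}.$$

Suppose that $|\omega|\le D$. Since $M>H$, the equality $s(\omega)=s^*$ forces $\zeta(\omega)=\zeta^*$. The edges of $\omega$ then form an integer unit flow in an acyclic graph, hence a path from the root to the sink. Conversely, $\theta=B^D$ for such a path. Therefore
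$$s(\omega)=s^*\iff\omega\text{ is a rearrangement of a root-to-sink path and }b+\sum_ia_{e_i}=0.\tag{4}$$

Consider the stopping problem in which reaching the target earns $1$ and continuing after $\omega$ costs $\theta(\omega)B^{-D}$. Its value is $U(\omega)=\mathbb 1_{\{s(\omega)=s^*\}}$ for $|\omega|=D$. For $|\omega|<D$, it is
$$U(\omega)=C(\omega)_+,\qquad C(\omega)=-\theta(\omega)B^{-D}+B^{-1}\sum_eU(\omega e).$$

**Lemma 3.4.** *One has $C(\emptyset)=B^{-D}(2\psi(b)-1)$.*

**Proof.** Backward induction gives $U(\omega)\le(K/B)^{D-|\omega|}$. Let $\omega=e_1\dots e_k$, with $k<D$, be a path from the root to a vertex $u$, read in order. Then $\theta(\omega)=B^k$. We claim that $U(\omega e)=0$ for every edge $e$ that does not start at $u$.

If $t(e)\le k$, no extension of $\omega e$ is a rearrangement of a root-to-sink path, and the claim follows from (4).

If $t(e)\ge k+1$, then $k+1<D$ and $\theta(\omega e)\ge B^{k+2}/2$. Hence
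$$C(\omega e)\le B^{k+1-D}\big(-B/2+K^{D-k-1}\big)<0.$$

This proves the claim, so that
$$C(\omega)=-B^{k-D}+B^{-1}\sum_{e:u\to u'}U(\omega e).$$
By (4) and backward induction along paths, $U(\omega)=B^{k-D}f_u(b+\sum_ia_{e_i})$. Lemma 3.3 now gives the value of $C(\emptyset)$. ∎

### 3.3 Dynamic programming on a conic

We now place the walk in a filter. Set
$$R=(D+1)MB^D,\qquad\delta=R^{-3},\qquad\rho^*=1+\delta s^*,\qquad\kappa=(\delta MB^D)^{-1}.$$
For each edge, let
$$A_e=B^{-1}\operatorname{diag}\big(1,\ 1+\delta s_e,\ (1+\delta s_e)^{-1}\big).$$
Since $0<s_e\le MB^D$, the numbers $d_i=1-\sum_eA_e(i,i)$ lie in $[4/5,1]$. Define
$$\rho_\omega=(1+\delta s(\emptyset))\prod_i(1+\delta s_{e_i}),\qquad\mu_\omega=(1,\rho_\omega,\rho_\omega^{-1}),$$
so that $\mu_\omega A_e=B^{-1}\mu_{\omega e}$. Given $c\in[0,B^{-D}/20]$, consider the column vectors
$$h=\big(1+16\rho^*\delta^{-2},\ -8\delta^{-2},\ -8(\rho^*)^2\delta^{-2}\big),\qquad r=(\kappa,-\kappa,-c).$$
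They are chosen so that
$$\mu_\omega h=1-\frac{8(\rho_\omega-\rho^*)^2}{\delta^2\rho_\omega},\qquad\mu_\omega r=-\frac{\rho_\omega-1}{\delta MB^D}-\frac c{\rho_\omega}.\tag{5}$$
The matrices $A_e$ and the vectors $h,r,\mu_\emptyset$ are computable in polynomial time. Among them, only $\mu_\emptyset$ depends on $b$.

**Proposition 3.5.** *Let $(G_j)$ be functions such that, for every word $\omega$, $0\le G_0(\mu_\omega)\le1$ and*
$$G_{j+1}(\mu_\omega)=\max\Big\{0,\ \mu_\omega h,\ \mu_\omega r+B^{-1}\sum_eG_j(\mu_{\omega e})\Big\}.\tag{6}$$
*For every $N>D$, one has $G_N(\mu_\emptyset)\ge B^{-D}/2$ if $\psi(b)$ is true, and $G_N(\mu_\emptyset)=0$ otherwise. In both cases $\mu_\emptyset h\le0$.*

**Proof.** For all words, (5) gives $\mu_\omega h\le1$ and $\mu_\omega r\le0$. Thus $0\le G_j(\mu_\omega)\le1$.

Let $|\omega|\le D$, so that $0<s(\omega)\le R$. From
$$1+\delta s(\omega)\le\rho_\omega\le e^{\delta s(\omega)}\le1+\delta s(\omega)+\delta^2R^2$$
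we obtain $1\le\rho_\omega\le2$ and $(\rho_\omega-1)/\delta=s(\omega)+\epsilon_\omega$ with $0\le\epsilon_\omega\le1/R$. Consequently
$$\mu_\omega h=1-8\big(s(\omega)-s^*+\epsilon_\omega\big)^2/\rho_\omega.$$
This number lies in $[1-8R^{-2},1]$ if $s(\omega)=s^*$, and is nonpositive otherwise. In particular, by (4), it is nonpositive when $|\omega|<D$.

Put $\eta=B^{-D}/10$. As $|\langle\zeta(\omega)\rangle|+\epsilon_\omega\le H=M/20$, we have
$$\big|(\mu_\omega h)_+-\mathbb 1_{\{s(\omega)=s^*\}}\big|\le\eta,\qquad\big|\mu_\omega r+\theta(\omega)B^{-D}\big|\le\eta.$$
Let $\Xi_k=\max_{|\omega|=k}|G_{N-k}(\mu_\omega)-U(\omega)|$. The last term in (6) never exceeds $K/B$, so $\Xi_D\le\eta+K/B$. For $k<D$, that term differs from $C(\omega)$ by at most $\eta+(K/B)\Xi_{k+1}$, and this quantity also bounds $\Xi_k$.

At the empty word, the last term in (6) therefore differs from $C(\emptyset)$ by at most
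$$2\eta+(K/B)^{D+1}=\tfrac3{10}B^{-D}.$$
Lemma 3.4 completes the proof. ∎

### 3.4 Proof of Theorem 3.1

**Membership in PSPACE.** Evaluate (1) depth first. Every value that occurs is a sum of terms $\pi A_{y_1}\cdots A_{y_j}g^i$ with $j\le N$. These terms have a common denominator of polynomial length, and the values are bounded by the largest absolute reward. Polynomial space is thus enough.

**Hardness of STOP(3).** Take $c=0$. Use the matrices $A_e$, together with the matrix $A_0$ whose third column is $(d_1,d_2,d_3)$ and whose other entries vanish. Set
$$g^0=(-\kappa/d_1,\ \kappa/d_2,\ 0),\qquad g^1=g^0+h.$$
This is a finite model, and $\sum_yA_yg^0-g^0=r$. By (1), the functions $G_j(\pi)=v_j(\pi)-\pi g^0$ satisfy $G_0=0$ and
$$G_{j+1}(\pi)=\max\Big\{0,\ \pi h,\ \pi r+\sum_eG_j(\pi A_e)+G_j(\pi A_0)\Big\}.$$
State $3$ is absorbing, $h_3<0$ and $r_3=0$. Hence $G_j(\pi A_0)=0$, and (6) holds. Let $\pi$ be $\mu_\emptyset$ normalized, and let $N=D+1$. By Proposition 3.5, $v_N(\pi)>\pi g^0$ if and only if $\psi(b)$ is true.

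**Hardness of TEST.** We may let an observation cost $c_i>0$ under $\Theta=i$. Indeed, replacing $\pi^i$ by $\pi^ic_i$ and $\ell_i$ by $\ell_i/c_i$, and then normalizing the prior, gives an equivalent problem with unit costs.

Use the edges and two further letters $\star,\dagger$ as possible observations. Let $p_i(y)=A_y(i,i)$, where
$$A_\star=\operatorname{diag}(d_1-d_2/4,\ 0,\ 0),\qquad A_\dagger=\operatorname{diag}(d_2/4,\ d_2,\ d_3).$$
Take $\ell_i=|h_i|$ and
$$c_1=(d_1-d_2/4)h_1-\kappa,\qquad c_2=\kappa,\qquad c_3=c=B^{-D}/20.$$
The cost $c_1$ is positive because $d_1-d_2/4>1/2$, $h_1>16\delta^{-2}$ and $\kappa\le\delta^{-1}$.

Let $G_j(\pi)$ be $\pi^1\ell_1$ minus the least risk attainable with at most $j$ observations. Then $G_0(\pi)=(\pi h)_+$. The letter $\star$ reveals that $\Theta=1$, so $G_j(\pi A_\star)=\pi^1(d_1-d_2/4)h_1$. Backward induction therefore reads
$$G_{j+1}(\pi)=\max\Big\{0,\ \pi h,\ \pi r+\sum_eG_j(\pi A_e)+G_j(\pi A_\dagger)\Big\}.$$
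The cone $\{\pi^2\ge4\pi^1\}$ is stable under the matrices $A_e$ and $A_\dagger$. On this cone $\pi r\le0$, and $\pi h\le0$ because $h_1\le32\delta^{-2}$. Thus every $G_j$ vanishes there. The cone contains $\mu_\omega A_\dagger$ for every $\omega$, so (6) holds.

The truncated risks converge to the Bayes risk. Indeed, a rule with finite risk stops almost surely, and the losses are bounded. Letting $N\to\infty$ in Proposition 3.5, we find that sampling strictly improves on the best immediate decision at $\mu_\emptyset$ if and only if $\psi(b)$ is true. ∎

**Corollary 3.6.** *Consider finite models with three states and rewards in $[-1,1]$.*

1. *Unless $\mathrm P=\mathrm{PSPACE}$, no algorithm computes $v_N(\pi)$ within $\epsilon$ in time polynomial in the length of the data, $N$ and $\log(1/\epsilon)$.*
2. *Unless $\mathrm{PSPACE}\subset\mathrm{P/poly}$, the stopping regions $\{\pi:v_N(\pi)=\pi g^0\}$ are not recognized by Boolean circuits of size polynomial in $N$ and the lengths of the model and of $\pi$. This holds even if the circuit may depend arbitrarily on the model.*

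**Proof.** After scaling the rewards and normalizing the prior, the gap in Proposition 3.5 is a known positive rational of polynomial length. This gives the first assertion.

For the second, the construction in [21] expresses membership of $b\in\{0,1\}^k$ in any given PSPACE language by one formula $\psi_k(b)$ of polynomial size. Our model and horizon depend only on $\psi_k$, and the prior is computed from $b$ in polynomial time. Small circuits for the stopping regions would thus give small circuits for the language. ∎

### 3.5 The case of two hidden states

The classical threshold structure shows that the third state is needed.

**Proposition 3.7.** *For $q=2$, an optimal rule is described by $2N$ intervals whose endpoints are rationals of polynomial length, and STOP(2) belongs to $\mathrm{NP}^{\#\mathrm P}$. Hence STOP(2) is not PSPACE-hard unless $\mathrm{PSPACE}=\mathrm{NP}^{\#\mathrm P}$, in which case the counting hierarchy collapses.*

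**Proof.** By (1), $v_n$ is a maximum of finitely many linear forms, each with coefficients of polynomial length. For $n\ge1$, the function $v_n(\pi)-\pi g^i$ is convex and nonnegative on the segment of probability vectors. Its zero set is a possibly empty interval. Each endpoint is an end of the segment or a crossing point of two such forms. These intervals determine an optimal rule.

To certify that $v_N(\pi)>\pi g^0$, guess the intervals and evaluate the corresponding rule. Its reward is the sum of $\pi A_{y_1}\cdots A_{y_j}g^i$ over the words at which it stops. After multiplication by a common denominator, this is a difference of two #P functions. ∎

## 4 Optimal stopping with two hidden states and several sensors

Proposition 3.7 rests on the fact that each decision compares a convex function with a linear one. A choice between sensors compares two convex functions. We show that this is enough to simulate any computation.

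**Theorem 4.1.** *Fix any rational $\beta\in\,]0,1[$.*

1. *There is a fixed sensor model for which $\{(x,\vartheta)\in\mathbb Q_{>0}^2:w(x)\ge\vartheta\}$ is undecidable. More precisely, this set is $\Pi^0_1$-complete.*
2. *There are a sensor model and a rational prior for which no optimal strategy is computable.*
3. *Given a sensor model, rationals $x,\vartheta$ and a horizon $N$, deciding whether $w_N(x)\ge\vartheta$ is PSPACE-complete.*

All our sensors will satisfy
$$\beta\sum_yp_a(y)L_a(y)^2=1.\tag{7}$$
The parabola $x^2/4$ dominates $(x-1)_+$ and, among positive $x$, touches it only at $x=2$. By (2) and (7), $w(x)\le x^2/4$. Equality requires the observer to steer the odds so as to stop exactly at $2$.

For example, take $\beta=1/2$ and a single sensor with ratios $(4,1,1/4)$ and probabilities $p=(4,25,16)/45$. Then $w(x)=x^2/4$ precisely at the points $x=2\cdot4^{-n}$, $n\ge0$, which encode one counter. With more sensors, this contact set can encode the configurations from which a machine runs forever.

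### 4.1 Counter machines and their sensors

**Definition 4.2.** A *machine* has finitely many states, $k$ counters with values in $\mathbb N$, and finitely many instructions. An instruction consists of a source state, a nonempty set of target states, and one operation: do nothing, increment a counter, decrement a counter, or test a counter for zero.

An instruction is *enabled* at the configuration $(s,c)$ if its source is $s$, unless it decrements a zero counter or tests a positive counter for zero. Its *successors* are obtained by performing the operation and moving to any one of its targets.

No configuration is *refuted within $0$ steps*. A configuration is *refuted within $n+1$ steps* if each enabled instruction has a successor refuted within $n$ steps. A configuration that is never refuted is *safe*.

Since there are finitely many instructions, a safe configuration has an enabled instruction all of whose successors are safe. For a deterministic machine, safety means that the machine never halts.

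Given a machine, introduce the following *tokens*:

* one token for each state;
* counter tokens $\mathsf c_1,\dots,\mathsf c_k$;
* the *modes* $\mathsf r,\mathsf m_0,\dots,\mathsf m_k,\mathsf m_0',\dots,\mathsf m_k'$;
* a spare token $\mathsf o$.

Identify the $d$ tokens with the basis vectors of $\mathbb Z^d$, and counter values $c$ with $\sum_ic_i\mathsf c_i$. The *position* of a configuration is $z(s,c)=s+\mathsf r+c$.

The outcomes of a sensor are vectors of $\mathbb Z^d$. Each sensor has a designated token $t$, which it is said to *remove*. Its outcomes are $-t$, $0$, $+\mathsf o$, and the further outcomes listed below.

* **(a)** Each instruction with source $s$ has a sensor that removes $s$. Its further outcomes are $-s+s'+u$ for each target $s'$, where $u\in\{0,\pm\mathsf c_i\}$ is the change in the counters, and $-s-\mathsf r+\mathsf m_j$. Here $j$ is the tested counter for a zero test, and $j=0$ otherwise.
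* **(b)** For each counter $i$ and each pair $(m,m')$ among $(\mathsf r,\mathsf m_0)$, $(\mathsf m_j,\mathsf m_j')$ and $(\mathsf m_j',\mathsf m_j)$, with $0\le j\le k$ and $j\ne i$, a sensor removes $\mathsf c_i$. Its further outcome is $-m+m'$.
* **(c)** For each mode, and for $\mathsf o$, a sensor removes that token and has no further outcome.

The machine runs in mode $\mathsf r$. In modes $\mathsf m_j$ and $\mathsf m_j'$, every counter except $j$ can be emptied.

Let $\Gamma\ge\max(4,1+1/\beta)$ be the least integer such that $[\Gamma,\Gamma^2]$ contains at least $d$ primes. By Chebyshev's estimates, $\Gamma$ is polynomially bounded in $d$. Assign distinct primes $\gamma_t$ from this interval to the tokens, and put
$$\gamma^z=\prod_t\gamma_t^{z_t},\qquad x(z)=2\gamma^{-z}.$$
The next lemma is proved in Appendix B.

**Lemma 4.3.** *One can compute in polynomial time positive rational probabilities $p_a(y)$ such that the ratios $L_a(y)=\gamma^{-y}$ define a sensor model satisfying (7).*

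In this model, the outcome $y$ moves the odds from $x(z)$ to $x(z+y)$.

### 4.2 The contact set

Define the relative gap $\Delta(z)=1-4w(x(z))/x(z)^2\in[0,1]$. By (7), the numbers $\tilde p_a(y)=\beta p_a(y)L_a(y)^2$ form a probability for each $a$. Let $\alpha>0$ be the smallest of all these numbers. Equations (2) and (3) give
$$\Delta(z)=\min\Big\{(1-\gamma^z)^2,\ \min_a\sum_y\tilde p_a(y)\Delta(z+y)\Big\},\qquad\Delta(z)\ge1-2\gamma^z.\tag{8}$$

**Lemma 4.4.** *If $(s,c)$ is safe, then $\Delta(z(s,c))=0$.*

**Proof.** Let $\mathcal S\subset\mathbb N^d$ consist of the vectors $z+n\mathsf o$, $n\ge0$, where $z$ is one of the following:

* the position of a safe configuration;
* $m+c$, where $m$ is a mode and $c\in\mathbb N^k$, with $c_j=0$ if $m\in\{\mathsf m_j,\mathsf m_j'\}$ and $j\ge1$;
* the vector $0$.

At each nonzero point of $\mathcal S$, some sensor leads into $\mathcal S$ whatever its outcome. If $n>0$, use the sensor that removes $\mathsf o$. Suppose $n=0$. At a safe configuration, use an enabled instruction with safe successors. At $m+c$ with some $c_i>0$, use the sensor of type (b) for $i$ whose pair starts with $m$. At $m$, use the sensor that removes $m$.

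Let $J$ be the supremum of $x(z)^2/4-w(x(z))$ over $\mathcal S$. Since $x(z)\le2$ on $\mathbb N^d$, we have $0\le J\le1$. The difference vanishes at $z=0$. At every other point of $\mathcal S$, (2) and (7) bound it by $\beta J$. Hence $J\le\beta J$, and $J=0$. ∎

For the converse, we track how quickly a wrong move is exposed. Let $\operatorname{ht}(z)=\log_\Gamma\gamma^z$. The outcome $-t$ of a sensor lowers this height by at least $1$, and no outcome raises it by more than $3$. Define $\mathcal L_0=\{z:\operatorname{ht}(z)\le-1\}$ and
$$\mathcal L_{l+1}=\mathcal L_l\cup\{z\ne0:\text{every sensor has an outcome }y\text{ with }z+y\in\mathcal L_l\}.$$
Write $|z|$ for the $\ell^1$ norm.

**Lemma 4.5.** *If $z\in\mathcal L_l$, then $\Delta(z)\ge\frac12\alpha^l\,\Gamma^{-4(|z|+3l)}$.*

**Proof.** On $\mathcal L_0$ we have $\gamma^z\le1/4$, so (8) gives $\Delta\ge1/2$. If $z\neq0$, unique factorization shows that $\gamma^z\ne1$. Its denominator is at most $\Gamma^{2|z|}$, so $(1-\gamma^z)^2\ge\Gamma^{-4|z|}$. Every outcome satisfies $|y|\le3$. The bound now follows from (8) by induction on $l$. ∎

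Call $z$ *negative* if $z\notin\mathbb N^d$. Call $z\in\mathbb N^d$ *stuck* if there is a token $t$ with $z_t>0$ such that every sensor removing $t$ has an outcome $y$ with $z+y$ negative.

**Lemma 4.6.** *Let $l\in\mathbb N$.*

1. *If $z$ is negative and $l\ge\operatorname{ht}(z)+1$, then $z\in\mathcal L_l$.*
2. *If $z$ is stuck and $l\ge\operatorname{ht}(z)+5$, then $z\in\mathcal L_l$.*
3. *At $z(s,c)$, every sensor other than those of the enabled instructions has an outcome leading to a negative or stuck position.*
4. *If $(s,c)$ is refuted within $n$ steps and $l\ge\operatorname{ht}(z(s,c))+5+4n$, then $z(s,c)\in\mathcal L_l$.*

**Proof.** (1) Use induction on $l$, the case $l=0$ being the definition. For every sensor, the outcome $-t$ keeps the position negative and lowers its height by at least $1$.

(2) Use induction on $l$ again. The case $l=0$ is empty, since stuck positions have positive height. Let $t$ witness that $z$ is stuck, and consider any sensor. If one of its outcomes leads to a negative position, that position has height at most $\operatorname{ht}(z)+3$ and lies in $\mathcal L_{l-1}$ by (1). Otherwise the sensor removes some $t'\ne t$. Then $z-t'$ is still stuck, and lies in $\mathcal L_{l-1}$ by induction.

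(3) A nonnegative position that contains a state token but not $\mathsf r$ is stuck, because every sensor of type (a) has an outcome that subtracts $\mathsf r$. At $z(s,c)$, a sensor of type (b) or (c) has an outcome that either subtracts an absent token, or subtracts $\mathsf r$ and leaves $s$. This settles those two types.

The sensor of an instruction with a source other than $s$ removes an absent token. Decrementing a zero counter leads to a negative position. Finally, a zero test on a counter $j$ with $c_j>0$ may lead to $\mathsf m_j+c$. This position is stuck, since every sensor removing $\mathsf c_j$ has an outcome that subtracts a mode other than $\mathsf m_j$.

(4) Use induction on $n$. By (3), every sensor has an outcome leading to a negative position, a stuck position, or the position of a configuration refuted within $n-1$ steps. Its height is at most $\operatorname{ht}(z(s,c))+3$. In each case it belongs to $\mathcal L_{l-1}$. ∎

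Lemmas 4.4–4.6 and equation (8) yield the following description.

**Proposition 4.7.** *At $x=x(z(s,c))$, one has $w(x)=x^2/4$ if $(s,c)$ is safe, and $w(x)<x^2/4$ otherwise. At a safe configuration, the optimal actions are exactly the sensors of the enabled instructions all of whose successors are safe.*

### 4.3 Proof of Theorem 4.1

**Undecidability.** There is a deterministic counter machine for which the set of initial configurations leading to a halt is $\Sigma_1^0$-complete [16]. It fits Definition 4.2: a conditional jump is a pair consisting of a zero test and a decrement, and the halting state has no instruction.

Take the associated sensor model. By Proposition 4.7, the machine runs forever from $(s,c)$ if and only if $w(x)\ge x^2/4$ at $x=x(z(s,c))$. This proves $\Pi^0_1$-hardness. Membership in $\Pi^0_1$ follows from (3), since $w(x)\ge\vartheta$ if and only if $w_N(x)+\beta^Nx\ge\vartheta$ for all $N$.

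**Absence of computable optimal strategies.** Let $(\phi_n)_{n\ge1}$ be a standard enumeration of the partial computable functions. Build a machine as follows.

* The state $s_0$ has one instruction. It increments the first counter and has targets $s_0$ and $s_1$.
* The state $s_1$ has two instructions, indexed by $i\in\{0,1\}$. Instruction $i$ starts a deterministic program which, when the first counter holds $n$, halts if $\phi_n(n)=i$ and runs forever otherwise.

For each $n$, at least one of the two programs runs forever. Hence $(s_0,0)$ is safe. Take the prior odds $x(z(s_0,0))$.

An optimal strategy must take an optimal action after every history that it produces with positive probability, since otherwise it could be improved there. By Proposition 4.7, it uses the unique instruction while the machine is in state $s_0$. For each $n\ge1$, an explicit history of $n$ outcomes therefore has positive probability and leads to $s_1$ with first counter $n$.

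After that history, the strategy selects an instruction $i(n)$ such that $\phi_n(n)$ is undefined or different from $i(n)$. If the strategy were computable, the total function $i(\cdot)$ would equal some $\phi_n$. Evaluation at $n$ gives a contradiction.

**Finite horizon.** Depth-first evaluation of (2) gives membership in PSPACE, as in Section 3.4.

For hardness, take a closed quantified formula in conjunctive normal form with $n$ variables. Use one counter per variable, initially zero, and treat the variables in order.

* For an existential variable, provide two instructions: one increments its counter and the other does nothing.
* For a universal variable, provide one instruction with two targets. From one target the counter is incremented, and from the other it is not.
* After the last variable, provide one instruction whose targets are the clauses.
* At a clause, provide one instruction per literal: a decrement for a positive literal, and a zero test for a negative one. These lead to a state that loops forever.

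The initial configuration is safe if the formula is true. Otherwise it is refuted within $2n+2$ steps. Its position $z$ has $|z|=2$ and height at most $4$. Set
$$x=x(z)\le2,\qquad l=8n+17,\qquad\eta=\tfrac18x^2\alpha^l\,\Gamma^{-4(2+3l)}.$$
By Lemmas 4.4–4.6, $w(x)=x^2/4$ if the formula is true, and $w(x)\le x^2/4-\eta$ otherwise. The rational $\eta$ has polynomial length, so there is a polynomially bounded $N$ with $2\beta^N\le\eta/2$. By (3), the formula is true if and only if $w_N(x)\ge x^2/4-\eta/2$. ∎

**Remark 4.8.** The proof of undecidability uses the choice of sensors. We do not know whether infinite-horizon stopping without this choice is decidable for two or three hidden states. For the test with three laws, Theorem 3.1 gives only PSPACE-hardness.

## Appendix A. Realization of a finite model by a PDMP

We prove Lemma 2.2. Let $t^*=k+2$, $x_i=i(t^*+2)$ and $E=\bigcup_i\,]x_i-1,x_i+t^*[$. The flow is translation at unit speed.

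Write $m_i(y)=\sum_jA_y(i,j)$. Let $F_i$ be the continuous function that equals $1$ on $[0,2]$ and has slope $-m_i(y)$ on $[y+1,y+2]$ for $1\le y\le k$. Then $F_i\ge m_i(0)>0$. For $t\in[y+1,y+2[$, define the jump rate and the transition kernel by
$$\lambda(x_i+t)=\frac{m_i(y)}{F_i(t)},\qquad Q(x_i+t,x_j)=\frac{A_y(i,j)}{m_i(y)}.$$
Set $\lambda=0$ elsewhere, and $Q(x_i+t^*,x_j)=A_0(i,j)/m_i(0)$. At points where no jump can occur, let $Q$ select any post-jump location other than the current point.

The rate is bounded, and consecutive jumps are at least two time units apart. Starting from $x_i$, the pair formed by the inter-jump time and the next location $x_j$ has density $A_y(i,j)$ on $[y+1,y+2[$, and an atom $A_0(i,j)$ at $t^*$. The inter-jump time thus reveals the letter $y$. Its position within the unit interval is uniform and carries no further information. Take $\varphi=0$ and standard Gaussian noise, so that the marks carry no information either. By Bayes' formula, the filter moves from $\pi$ to the normalization of $\pi A_y$.

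Let $g_{\min}$ be the least entry of $g^0$ and $g^1$. Set $g(x_i+t)=g^0_i$ for $t\le0$, $g(x_i+1)=g^1_i$, and $g(x_i+t)=g_{\min}$ for $t\ge2$, with linear interpolation in between. All the assumptions of [6] hold.

A stopping time that has not stopped before $T_n$ plans a delay $R_n$, measurable with respect to the observations at $T_n$. It stops at $T_n+R_n$ if the next jump has not yet occurred [6, Appendix A]. A stop between jumps with $R_n>2$ earns $g_{\min}$, and can be postponed to $T_{n+1}$ without loss. If $R_n\le2$, almost surely no jump intervenes. The conditional reward is then at most $\max(\Pi_ng^0,\Pi_ng^1)$, where $\Pi_n$ is the filter, and this bound is attained by a delay of $0$ or $1$. At $T_N$, only the delay $0$ is allowed. Backward induction gives (1). ∎

## Appendix B. Computation of the sensor probabilities

We prove Lemma 4.3. For a sensor that removes $t$, we need positive numbers $p(y)$ satisfying
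$$\sum_yp(y)=1,\qquad\sum_yp(y)(L(y)-1)=0,\qquad\sum_yp(y)(L(y)-1)^2=\nu,$$
where $\nu=1/\beta-1$. The second equation makes $pL$ a probability, and the third then gives (7).

Assign mass $\epsilon$ to every outcome other than $-t$, $+\mathsf o$ and $0$. These three outcomes have the distinct ratios $1+u$, $1-u'$ and $1$, where $u=\gamma_t-1$ and $u'=1-1/\gamma_{\mathsf o}$. The equations therefore determine their masses as affine functions of $\epsilon$, with rational coefficients computable in polynomial time. At $\epsilon=0$, these masses are
$$\frac\nu{u(u+u')},\qquad\frac\nu{u'(u+u')},\qquad1-\frac\nu{uu'}.$$
They are positive because $uu'\ge(\Gamma-1)(1-1/\Gamma)>\Gamma-2\ge\nu$. Take for $\epsilon$ the least of these three numbers, divided by one plus the largest absolute slope of the three affine functions. All masses are then positive. ∎
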